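# Chaotic scattering and critical velocity in the fully coupled reduced model of a bistable mechanical metamaterial with a defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two degree of freedom Hamiltonian model of Mohammed and Grover for a solitary wave that meets a stiffness defect in a bistable chain. Chaos in this model was previously established only after multiplying the wave–breather coupling by a small artificial parameter. We treat the model at full coupling. For all admissible parameters, an excited breather repels a distant wave on average, so the heteroclinic orbits to infinity found in the perturbative analysis cease to exist. At small energies, hyperbolic periodic orbits at a finite distance replace the orbits at infinity. When the defect is weak relative to the intersite stiffness, we prove that the invariant manifolds of these orbits cross, and we obtain an explicit asymptotic formula for the critical velocity. In the same regime there are velocity windows with exactly $n$ passages through the defect for every $n$, and uncountably many velocities that lead to permanent capture.

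## I. Introduction

Mechanical metamaterials built from bistable units carry localized waves of large amplitude [1,2]. A local change of stiffness can stop or redirect such a wave, and this has been proposed as a basis for mechanical memory and energy trapping [3,4]. To design such defects, one needs to know how the fate of a wave depends on its speed.

The usual approach retains two coordinates, the position of the wave and the amplitude of a mode ('breather') localized at the defect. For the sine-Gordon equation, a model of this kind was derived in [5] and studied by Melnikov theory and lobe dynamics in [6]. Its critical velocity and resonance windows were obtained by formal asymptotics in [7,8]. Gomide, Guardia and Seara [9] proved the critical velocity formula for weak defects, together with the existence of heteroclinic orbits between periodic orbits at infinity. Their theorems concern the first passage through the defect, in a model whose coupling is linear in the breather amplitude.

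Mohammed and Grover [10] derived the corresponding model for a bistable chain, keeping the full nonlinear spring potential at the defect. They inserted a coupling parameter $\mu$, with $\mu=1$ the model itself, and established heteroclinic tangles for $\mu\ll1$, checking the nondegeneracy condition numerically. They argued from computations that this picture persists at $\mu=1$. They also conjectured that an incoming wave can make any prescribed number of revolutions before it leaves.

In this paper we work at $\mu=1$. Theorem 1 shows that the perturbative picture does not persist, and identifies the periodic orbits that replace it. Theorems 2–4 give the critical velocity, a heteroclinic tangle, and the conjectured orbits. They assume that $\gamma/\sqrt{K_r}$ is small, where $\gamma$ is the defect size and $K_r$ is the ratio of intersite to onsite stiffness. This covers every $\gamma\in(0,1)$ once $K_r$ is large, which is the regime of wide waves where the continuum approximation is appropriate.

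We take from [9,11] the method of comparing invariant manifolds in complex time, and from [9] the picture of two overlapping discs on a section. The symbolic dynamics uses the spiralling argument of Moser [12], in the topological form of [13,14].

## II. System Model

### A. Reduced order Hamiltonian

Fix the geometric parameter $d>0$, and put

$$\ell=\sqrt{1+d^2},\qquad r(y)=\sqrt{y^2+d^2},\qquad W(y)=(r(y)-\ell)^2 .$$

The onsite potential $W$ has minima at $y=\pm1$, and

$$W''(y)=2-\frac{2\ell d^2}{r(y)^3},\qquad \omega_0^2:=W''(1)=\frac2{\ell^2},\qquad W'''(1)=\frac{6d^2}{\ell^4}.$$

Let $X$ be the position of the wave and $a$ the breather amplitude. Up to a constant, the Hamiltonian of [10] at $\mu=1$ is

$$H=\frac{C_0}{\sqrt2A}p_X^2+\frac\kappa2p_a^2+\frac k2a^2-\gamma W\Big(\tanh\frac{X}{\sqrt2C_2}+a\Big),\tag{1}$$

where

$$C_0=\sqrt{K_r},\quad C_2=\frac{C_0}{2(\ell-d)},\quad \kappa=\frac{\gamma}{\ell^2K_r},\quad k=\frac{2}{\ell^2\kappa}+K_r\kappa,\quad A=2\ell-d^2\ln\frac{\ell+1}{\ell-1}.$$

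As in [10], we assume $k>2\gamma$, and we call such parameters admissible.

### B. Scaled equations

Define

$$g=\frac{\gamma}{\sqrt{K_r}},\qquad c_1=\frac{\sqrt2\,\ell^2(\ell-d)^2}{A},\qquad \varepsilon^2=\frac{c_1g}{1+g^2/(2\ell^2)},\qquad \beta=\frac\gamma k=\frac{g^2}{2+g^2/\ell^2}.$$

Admissibility means $\beta<1/2$. For small $g$, $\beta$ is of order $\varepsilon^4$.

Let $q=X/(\sqrt2C_2)$, $s=\tanh q$ and $\sigma=1-s$. Use the time $\tau=\varepsilon\sqrt{\kappa k}\,t$, with derivatives denoted by primes, and put $b=\varepsilon a'$ and $z=a+ib$. Hamilton's equations become

$$q'=p,\qquad p'=(1-s^2)W'(s+a),\qquad \varepsilon z'=-i\big(z-\beta W'(s+a)\big).\tag{2}$$

The conserved energy is

$$h=\frac H\gamma=\frac{p^2}2+\frac{|z|^2}{2\beta}-W(s+a).\tag{3}$$

Since $W(y)\le(|y|-1)^2$ and $\beta<1/2$, both $p$ and $z$ are bounded on each energy level. The flow commutes with $\mathcal S:(q,p,z)\mapsto(-q,-p,-z)$ and is reversed by $\mathcal R:(q,p,z)\mapsto(q,-p,\bar z)$.

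In the variables $(s,p,z)$, the point $(-1,\sqrt{2h},0)$ is an equilibrium with one unstable direction. Its unstable manifold in $s>-1$ is the *incoming orbit* of energy $h$, which depends continuously on $h>0$. It describes a wave that arrives with the breather at rest and with speed $v$, where

$$v^2=2\sqrt2\,K_r\,g\,h/A.\tag{4}$$

## III. Phase Space Analysis Far from the Defect

### A. Mean force of the breather

At $q=+\infty$ the breather oscillates in the convex potential $V(a)=a^2/(2\beta)-W(1+a)$. Let $\mathcal T$ be its period at energy $h>0$, and let $\langle\cdot\rangle$ denote the time average.

**Lemma 1.** *For all admissible parameters and all $h>0$, $\langle W'(1+a)\rangle>0$.*

*Proof.* Averaging $\varepsilon^2a''+a=\beta W'$ gives $\langle W'\rangle=\langle a\rangle/\beta$. The function $V''$ decreases on $a>0$. Also $V''(a)<V''(-a)$ for $a>0$, because $|1+a|>|1-a|$. Hence $V(a)<V(-a)$, and the roots $a_+>0>a_-$ of $V=E$ satisfy $a_+>|a_-|$. Therefore

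$$\frac{V'(a_+)}{a_+}=\int_0^1V''(\theta a_+)\,d\theta<\int_0^1V''(\theta|a_-|)\,d\theta<\int_0^1V''(\theta a_-)\,d\theta=\frac{V'(a_-)}{a_-}.$$

The average $\langle a\rangle$ is a positive multiple of

$$\int_0^h\Big[\frac{a_+}{V'(a_+)}-\frac{a_-}{V'(a_-)}\Big]\frac{dE}{\sqrt{h-E}},$$

which is positive. ∎

### B. Reflection and hyperbolic periodic orbits

**Theorem 1.** *Let the parameters be admissible, and let $h>0$.*

*(a) No orbit of energy $h$ has $|q|\to\infty$ and $p\to0$, in either direction of time.*

*(b) Every orbit of energy $h$ that arrives from infinity sufficiently slowly goes back to infinity without reaching the defect.*

*(c) If $\beta h$ is small, there are hyperbolic periodic orbits $\Gamma_+$ and $\Gamma_-=\mathcal S\Gamma_+$, analytic in $h$ and invariant under $\mathcal R$. On $\Gamma_+$,*

$$\sigma=\frac{3d^2\beta h}{2\ell^2(1-\beta\omega_0^2)}\big(1+O(\sqrt{\beta h})\big).$$

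*The required smallness of $\beta h$ is uniform as $g\to0$.*

*Proof.* By symmetry, consider $q>0$. Suppose that $q(\tau)$ is large and $p(\tau)$ is small. During the next time $\mathcal T$, $q$ changes little and $z$ stays close to the periodic solution at infinity. By (2) and Lemma 1, there are $Q,p_1,c>0$ such that

$$p(\tau+\mathcal T)-p(\tau)\ge c\,e^{-2q(\tau)}\quad\text{whenever } q(\tau)\ge Q,\ |p(\tau)|\le p_1.\tag{5}$$

If $q\to\infty$ and $p\to0$ as $\tau\to\infty$, then $p(\tau+j\mathcal T)$ increases to zero in $j$ for every large $\tau$. Thus $p$ is eventually negative, a contradiction. This proves (a).

Since $|p'|\le Ce^{-2q}$, we can enlarge $Q$ so that $p^2$ changes by less than $p_1^2/2$ along any monotone stretch in $q\ge Q$. Consider an orbit arriving with speed $p_{\rm in}<p_1/2$. Until it first reaches $q=Q$ it has $p>-p_1$, and it escapes if $p$ reaches $p_1$. If it first reaches $Q$ at time $\tau_0$, summing (5) backwards gives

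$$0\ge p(\tau_0)\ge-p_{\rm in}+c\,e^{-2(Q+\mathcal Tp_1)}.$$

This is impossible for small $p_{\rm in}$. So either the orbit escapes with $p$ reaching $p_1$, or (5) holds for all time. In the latter case $\sum_{j\ge0}e^{-2q(\tau+j\mathcal T)}<\infty$, and again $q\to\infty$. This proves (b).

Part (c) is proved in Appendix A. ∎

By (a), the periodic orbits at $X=\pm\infty$ with $p_X=0$ have no stable or unstable manifolds at $\mu=1$. The orbits computed in [10] on $|X|\lesssim10$ therefore do not extend to connections between them. There is no conflict with the small-$\mu$ analysis. For general $\mu$ the force on the wave is $(1-s^2)\,[\mu W'-2(1-\mu)s]$. Its second term attracts a distant wave, and it vanishes exactly at $\mu=1$.

## IV. Phase Space Analysis for a Weak Defect

From now on $d$ is fixed and $g$ is sufficiently small. The constants $c$, $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d$.

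### A. Splitting of the separatrix

Put

$$T=\frac{\ell^2\arctan d+d+\pi d^2/2}{2\sqrt2\,\ell}.$$

**Lemma 2.** *The level $h=0$ contains an orbit that is a graph $(p^+(q),z^+(q))$ over $q\ge0$, with*

$$p^+\asymp\sigma,\qquad |z^+|+|\partial_qz^+|\le C\beta\sigma.\tag{6}$$

*Its image under $\mathcal{SR}$ arrives from $q=-\infty$ and meets $q=0$ at $z^-(0)=-\overline{z^+(0)}$. Moreover,*

$$z^-(0)-z^+(0)=2^{5/4}\sqrt{\pi d/\ell}\;\beta\,\varepsilon^{-1/2}e^{-T/\varepsilon}\big(1+O(\varepsilon^{1/2})\big).\tag{7}$$

The proof is in Appendix B. The exponent comes from the branch points $y=\pm id$ of the spring potential.

On the section $\Sigma=\{q=0,\ p>0\}$ we use the coordinates $h$ and $Z=z/\sqrt{2\beta}$. Let $Z^\pm=z^\pm(0)/\sqrt{2\beta}$ and $R^\pm=|Z-Z^\pm|$. The difference $Z^--Z^+$ is real and positive, and we denote it by $\sqrt{h_c}$. By (7),

$$h_c=2\sqrt2\,\pi\,\frac d\ell\,\frac\beta\varepsilon\,e^{-2T/\varepsilon}\big(1+O(\varepsilon^{1/2})\big).\tag{8}$$

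### B. Return map

If the orbit of $x\in\Sigma$ comes back to $q=0$, let $F(x)$ be the image under $\mathcal S$ of its first return point. Each iterate of $F$ represents one further passage through the defect.

**Lemma 3.** *There is $N_0=N_0(d)>0$ with the following properties. Let $0<h\le N\le N_0$, and put $\sigma_1=\beta^{1/4}\sqrt N$ and $\delta=\beta^{1/8}\sqrt N$. Let $x\in\Sigma$ have energy $h$ and $R^+(x)\le3\sqrt N$.*

*(i) If $R^+(x)\le\sqrt h-\delta$, then $p$ stays positive and has a positive limit. The same holds for nearby points.*

*(ii) If $R^+(x)\ge\sqrt h+\delta$, the orbit returns to $q=0$.*

*(iii) Any return has $p<0$, and $R^-(F(x))=R^+(x)+O(\sigma_1)$.*

*For $N=h$, the following also hold.*

*(iv) The incoming orbit reaches $\Sigma$ with $p>0$ throughout, at a point where $R^-=O(\sigma_1)$.*

*(v) The branch of $W^u(\Gamma_-)$ facing the defect first meets $\Sigma$ in an analytic Jordan curve $c^u$, which depends analytically on $h$. This curve lies in $R^-=\sqrt h+O(\sigma_1)$ and winds once around $Z^-$.*

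The proof is in Appendix C. It does not require an adiabatic invariant to survive for arbitrarily long times. Where an orbit can linger, conservation of energy controls the breather directly.

### C. Critical velocity

Let $v_{cr}$ be the infimum of the speeds above which every incoming wave is transmitted.

**Theorem 2.** *Let*

$$v_*=2\sqrt{K_r}\,\Big(\frac{\pi d}{\ell A}\Big)^{1/2}c_1^{-1/4}\,g^{5/4}\exp\Big(-\frac{T}{\sqrt{c_1g}}\Big).$$

*Every incoming wave with $v\ge(1+Cg^{1/4})v_*$ is transmitted without turning. Every one with $0<v\le(1-Cg^{1/4})v_*$ passes the defect, turns, and comes back to it. Moreover, $v_{cr}=v_*(1+O(g^{1/4}))$.*

*Proof.* For $h\le N_0$, Lemma 3(iv) shows that the incoming orbit meets $\Sigma$ with

$$Z-Z^+=\sqrt{h_c}+O(\beta^{1/4}\sqrt h).\tag{9}$$

Apply (i) and (ii) with $N=\max(h,h_c)$. The orbit escapes without turning if $h\ge(1+C\beta^{1/8})h_c$, and returns if $h\le(1-C\beta^{1/8})h_c$.

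For $h\ge N_0$, (3) gives $a^2\le C\beta(1+h)$. As long as $p>0$, we have $d(p^2/2)=W'(s+a)\,ds$. Hence

$$p^2/2\ge h+W(s)-C\sqrt{\beta(1+h)}\ge h/2,$$

and the orbit escapes.

Equations (4) and (8) convert $h_c$ to $v_*$. The lower bound on $v_{cr}$ follows from Theorem 4(b) below, which gives reflected waves with $v=v_*(1+O(g^{1/4}))$. ∎

### D. Heteroclinic orbits at full coupling

**Theorem 3.** *For all but finitely many $h\in[(1+Cg^{1/2})h_c/4,\ N_0]$, the manifolds $W^u(\Gamma_\mp)$ and $W^s(\Gamma_\pm)$ cross topologically. On each such energy level, the flow has a compact invariant set of positive topological entropy.*

*Proof.* By the symmetry $\mathcal{SR}$, the manifold $W^s(\Gamma_+)$ meets $\Sigma$ in the mirror image $c^s$ of $c^u$ under $Z\mapsto-\bar Z$. The interiors $D^u$ and $D^s$ of these curves have equal areas. By Lemma 3(v), both contain $(Z^++Z^-)/2$ in the stated range of $h$.

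If the curves differ, then $c^u$ has points strictly inside and strictly outside $c^s$. Distinct analytic Jordan curves meet in finitely many points, so $c^u$ passes from one side of $c^s$ to the other at one of them.

To exclude $c^u=c^s$, let $M(h)$ be the integral of $\operatorname{Re}Z$ over $D^u$. By Green's formula, $M$ is analytic on $(0,N_0]$, after decreasing $N_0$ if necessary. It vanishes whenever the curves coincide. It is positive for $h\le h_c/8$, since then $D^u\subset\{\operatorname{Re}Z>0\}$. Thus $M$ has finitely many zeros in the stated interval. Applying $\mathcal S$ gives the second crossing.

The map $\mathcal S$ acts freely on the energy level. In the quotient, $\Gamma_\pm$ become one orbit and the crossing is homoclinic. Burns and Weiss [15] proved that if the stable and unstable manifolds of a hyperbolic periodic point of a diffeomorphism cross topologically, then some iterate has a compact invariant set that factors onto the full shift on two symbols. Their construction is local to the periodic and homoclinic orbits. It therefore applies to the Poincaré map between local sections along these orbits, whose transit times are bounded. This gives the entropy claim. ∎

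### E. Symbolic dynamics and resonance windows

**Theorem 4.**

*(a) For every $h\in[h_c/2,2h_c]$ and every integer $J\ge2$, the map $F$ has a compact invariant set of energy $h$ that factors onto the full shift on $J$ symbols.*

*(b) For every $n\ge1$, there is an open interval of speeds for which the incoming wave passes the defect exactly $n$ times and then escapes. It is transmitted for odd $n$ and reflected for even $n$. For $n\ge2$, the set of such speeds has infinitely many components.*

*(c) For uncountably many speeds, the incoming wave stays bounded in forward time and passes the defect infinitely often.*

*The speeds in (b) and (c) can be found within $v_*(1+O(g^{1/4}))$.*

Two consecutive passages make one clockwise revolution in the $(X,p_X)$ plane. Part (b) thus proves the conjecture of [10] at full coupling and small $g$, even for waves that arrive with the breather at rest.

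*Proof.* Take $N=2h_c$, and define the compact set

$$\mathcal Q=\Big\{x\in\Sigma:\ \tfrac12h_c\le h\le2h_c,\ \ |R^+-\sqrt h|\le\delta,\ \ -\tfrac\pi2\le\arg(Z-Z^+)\le\pi\Big\}.$$

Call a path in $\mathcal Q$ *crossing* if it joins the outer face $R^+=\sqrt h+\delta$ to the inner face $R^+=\sqrt h-\delta$. Let $\mathcal D\subset\mathcal Q$ be the set of points that return. By Lemma 3, $\mathcal D$ is relatively open, contains the outer face, and misses the inner face.

Appendix C constructs a continuous argument $\Theta(x)$ of $Z(F(x))-Z^-$ on $\mathcal D$, such that $\Theta\to-\infty$ whenever the return time tends to infinity. The sets

$$\mathcal K_j=\{x\in\mathcal D:\ -2\pi j\le\Theta(x)\le\pi-2\pi j\}$$

therefore have bounded return times. They are compact and pairwise disjoint. Choose $j_0$ so that $\Theta>\pi-2\pi j_0$ on the outer face.

We claim that, for each $j\ge j_0$, every crossing path has a subpath in $\mathcal K_j$ whose image under $F$ is crossing. Follow the path from the outer face until it first leaves $\mathcal D$. The return time tends to infinity there, so on some subpath $\Theta$ runs through $[-2\pi j,\pi-2\pi j]$.

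By Lemma 3(iii), the image of this subpath follows the upper half of the circle $R^-=\sqrt h$ to within $O(\delta)$. It lies in $\operatorname{Im}(Z-Z^+)\ge0$, because $Z^--Z^+$ is real. At its two ends,

$$R^+=\sqrt h+\sqrt{h_c}+O(\delta)>\sqrt h+\delta,\qquad R^+=|\sqrt h-\sqrt{h_c}|+O(\delta)<\sqrt h-\delta.$$

So the image contains a crossing path, which proves the claim.

Iterating the claim gives nested compact subpaths. Hence, for every sequence $j_1,j_2,\ldots\ge j_0$, each crossing path contains a point $x$ with $F^{i-1}(x)\in\mathcal K_{j_i}$ for all $i$. Start with a radial path at fixed $h$, and use $J$ of the sets $\mathcal K_j$. By compactness, every two-sided itinerary also occurs. This proves (a).

By (9), the incoming orbits with $h_c/2\le h\le2h_c$ trace a path in $\Sigma$ that contains a crossing path. On that part, $h=h_c(1+O(\beta^{1/8}))$. For each word $j_1\ldots j_{n-1}$, there is a subinterval that $F^{n-1}$ maps onto a crossing path. Near one end, Lemma 3(i) gives escape after exactly $n$ passages. At the other end, (ii) gives a further passage.

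Different words give disjoint subintervals, and no component of the set in (b) contains a whole subinterval. Each component therefore meets at most two of them, which proves (b).

Finally, the sequences in $\{j_0,j_0+1\}$ give uncountably many distinct speeds with bounded return times. This proves (c). ∎

## V. Discussion and Concluding Remarks

At full coupling, the breather has two effects on the wave. Near the defect it exchanges energy with the wave, which produces the critical velocity and the resonance windows. Far from the defect, the asymmetry of the spring potential gives a mean repulsion that decays more slowly than the static attraction. The two forces balance on $\Gamma_\pm$. A related balance between an excited mode and a static attraction has been observed in kink–antikink collisions, where it is called a thick spectral wall [16].

The results have three limitations. First, the smallness of $g$ in Theorems 2–4 is not quantified, so we do not claim these theorems for the example $d=1$, $K_r=2$, $\gamma=0.9$ of [10]. Theorem 1 does apply to that example. Second, the crossings in Theorem 3 are topological, and we have not proved transversality. Third, all statements concern the reduced model (1), which omits radiation, internal modes and discreteness. Whether the repulsion survives these effects remains to be determined.

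## Appendix A: Details of the periodic orbits

Put $\Omega^2=1-\beta\omega_0^2$ and $\rho^2=2\beta h/\Omega^2$. Scale $\sigma=\rho^2x_1$, $p=\rho^2x_2$ and $z=\rho\hat z$, and let dots denote derivatives in $\tau/\varepsilon$. Then

$$\dot x_1=-\varepsilon\rho^2(2-\sigma)x_1x_2,\qquad \dot x_2=\varepsilon(2-\sigma)x_1W',\qquad \dot{\hat z}=-i(\hat z-\beta W'/\rho),$$

where

$$W'=\omega_0^2(a-\sigma)+\tfrac12W'''(1)a^2+O(\rho^3).$$

These equations are analytic in $(\rho,\varepsilon,\beta)$, regarded as independent parameters, including at zero.

On the section $b=0$, $a>0$, the energy determines $a=\rho(1+O(\rho))$. The return time is $2\pi/\Omega+O(\rho)$. Since $b=0$ at both ends, $\int a=\beta\int W'$ over one return. Substituting this in the expansion of $W'$ gives

$$\Omega^2\int W'=\frac{2\pi}{\Omega}\,\rho^2\omega_0^2(x_*-x_1)+O(\rho^3),\qquad x_*=\frac{3d^2}{4\ell^2}.$$

During one return, $x_1$ varies by $O(\varepsilon\rho^2)$ and $x_2$ by $O(\varepsilon\rho)$. The return map is therefore

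$$x\mapsto x+\frac{4\pi\varepsilon\rho^2}{\Omega}\Big[x_1\Big(-x_2,\ \frac{\omega_0^2}{\Omega^2}(x_*-x_1)\Big)+O(\rho)\Big].\tag{A1}$$

The remainder is analytic, so its bound holds with derivatives, uniformly on compact sets and as $\varepsilon,\beta\to0$.

The leading field in (A1) has a nondegenerate saddle at $(x_*,0)$. The implicit function theorem gives a locally unique fixed point within $O(\rho)$ of it. This point is analytic in $\rho$ and hyperbolic, with positive multipliers. Uniqueness implies invariance of its orbit under $\mathcal R$. This proves Theorem 1(c).

For Lemma 3(v) we need one more fact: *for small $g$ and $h\le N_0$, every orbit on the inner branch of $W^u(\Gamma_+)$ reaches $\sigma=\sigma_1=\beta^{1/4}\sqrt h$.*

The leading field in (A1) is $x_1$ times a linear saddle, whose unstable line is $x_2=-(\omega_0/\Omega)(x_1-x_*)$. On any fixed range of $x_1$, a narrow cone about this direction, with vertex at the fixed point, is invariant for small $\rho$. In this cone $x_1$ increases. Hence, for any large fixed $L_1$, the orbit reaches a point with

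$$b=0,\qquad \sigma\ge L_1\rho^2,\qquad p\le-\omega_0\sigma/2.$$

While $\sigma\le\sigma_1$, (3) gives $|z|\le C\rho$. Set

$$\tilde p=p+\frac{\varepsilon\omega_0^2}{\Omega^2}\sigma(2-\sigma)b,\qquad \mathcal N=W'(s+a)-\omega_0^2(a-\sigma)=O(\rho^2+\sigma^2).$$

For $L_1\rho^2\le\sigma\le\sigma_1$, (2) gives

$$\tilde p'=\frac{\sigma(2-\sigma)}{\Omega^2}(\mathcal N-\omega_0^2\sigma)+O(\rho\sigma|p|)\le-\frac{\omega_0^2}2\sigma^2+C\rho\sigma|p|.$$

Let $c_2=\omega_0/\sqrt8$. On the boundary $\tilde p=-c_2\sigma$,

$$(\tilde p+c_2\sigma)'\le(-\omega_0^2/4+C\rho)\sigma^2<0.$$

Thus $\tilde p\le-c_2\sigma$ persists. It implies $\sigma'\ge c\sigma^2$, so the orbit reaches $\sigma_1$.

## Appendix B: Details of the splitting analysis

**The unperturbed separatrix.** Let $s_0(u)$ solve $ds_0/du=(1-s_0^2)P$ with $s_0(0)=0$, where $P=\sqrt2(\ell-r(s_0))$. Its inverse is

$$U(s)=\frac1{\sqrt2}\int_0^s\frac{\ell+r(y)}{(1-y^2)^2}\,dy,\qquad U(id)=iT.$$

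Follow the boundary of the first quadrant in $s$. The function $U$ maps:

- $[0,1)$ to $[0,\infty)$;
- a small upper semicircle about $1$ to a large arc running counterclockwise through the upper half-plane, since $U\sim\ell/(2\sqrt2(1-s))$;
- $(1,\infty)$ to a horizontal ray ending, from the left, at the finite point $U(\infty)$;
- $i(d,\infty)$ to a curve running strictly upwards and leftwards from $iT$ to $U(\infty)$;
- $i[0,d]$ to $i[0,T]$.

The image winds once around each point of the open first quadrant and of $i(T,\infty)$. By the argument principle and reflection, $s_0$ is analytic on $\mathbb C\setminus\{iy:|y|\ge T\}$. There it is bounded and $\operatorname{Re}r(s_0)\ge0$. Its boundary values equal $\pm id$ only at $\pm iT$.

Define

$$m(u)=\min(1,|u-iT|,|u+iT|),\qquad w(u)=\frac{m(u)^{-1/2}}{1+|u|},\qquad f=W'(s_0).$$

Expanding $U$ at $\pm1$ and $\pm id$ gives

$$|1-s_0^2|\asymp|P|\asymp(1+|u|)^{-1},\qquad |r(s_0)|^2\asymp m,\qquad |f|\le Cw.$$

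Near $iT$, with $x=T+iu$, we have $r(s_0)^2=2\sqrt2\,d\ell^3x\,(1+O(|x|^{1/2}))$. Therefore

$$f=-ic_3x^{-1/2}+O(1),\qquad c_3=2^{1/4}\sqrt{d/\ell}.\tag{B1}$$

**The invariant orbit.** On $h=0$, write $s=s_0(u)$, $p=\nu P$ and $Y=(a+ib,\ a-ib)/\beta$. Then $\nu=du/d\tau$, and (3) gives

$$\nu^2=\frac{2W(s_0+a)-\beta Y_1Y_2}{P^2}.$$

The equations $\varepsilon\nu\,dY_{1,2}/du=\mp i\,(Y_{1,2}-W'(s_0+a))$ take the form

$$\varepsilon\frac{dY_{1,2}}{du}=\mp i\,(Y_{1,2}-f)+E_{1,2}(u,Y),\qquad E(u,0)=0.\tag{B2}$$

We work in the wedge $D=\{\operatorname{Re}u+|\operatorname{Im}u|\le T-\varepsilon\}$, where $m\ge\varepsilon/\sqrt2$. Suppose $|Y|\le C_*w$ for a fixed $C_*$. Since $\beta\asymp\varepsilon^4$, we have $|a|\le C_*\beta w\ll m$. So $W(s_0+a)$ is analytic in $a$, and

$$|W''(s_0+a)|\le Cm^{-3/2},\qquad \nu=1+O(\beta/m),\qquad |\partial_Y\nu|\le C\beta w(1+|u|)^2.$$

Consequently,

$$|\partial_YE|\le C\beta m^{-3/2}.\tag{B3}$$

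Consider the integral equations

$$Y_{1,2}(u)=\frac1\varepsilon\int_{u+\infty e^{\pm3\pi i/4}}^{u}e^{\mp i(u-u')/\varepsilon}\,(\pm if+E_{1,2})\,du'.\tag{B4}$$

The rays stay in $D$. With $t=|u-u'|$, the kernels have modulus $e^{-t/(\sqrt2\varepsilon)}$, and $w(u')\le C(1+t/\varepsilon)^{3/2}w(u)$. The integral operators are thus uniformly bounded on analytic functions with the norm $\sup|Y|/w$.

By (B3), for a suitable $C_*$, (B4) is a contraction with constant $O(\beta\varepsilon^{-3/2})$. Let $Y^-$ be its solution. Uniqueness gives $Y_2^-(\bar u)=\overline{Y_1^-(u)}$, so $Y^-$ defines a real orbit.

For real $u\le0$, Cauchy's estimate gives $|dY^-/du|\le C(1+|u|)^{-2}$. The reflected solution

$$Y^+(u)=-\big(Y_2^-(-u),\,Y_1^-(-u)\big),\qquad u\in-D,$$

therefore satisfies (6), since $dq/du=P$.

**The difference.** Let $\Delta=Y^--Y^+$ and $y_0=T-\varepsilon$. By (B3) and (B4),

$$\Delta_1(iy_0)=\frac i\varepsilon\int e^{-i(iy_0-u')/\varepsilon}f(u')\,du'+O(\beta\varepsilon^{-2}).$$

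The contour comes from $\infty e^{3\pi i/4}$, passes through $iy_0$, and leaves towards $\infty e^{\pi i/4}$. In the variable $(T+iu')/\varepsilon$ it is a Hankel contour. By (B1) and Hankel's formula for $1/\Gamma(1/2)$,

$$\Delta_1(iy_0)=2c_3\sqrt\pi\,e^{-1}\varepsilon^{-1/2}+O(1).\tag{B5}$$

On the segment $u=iy$, $|y|\le y_0$, (B2) and (B3) give

$$\varepsilon\,\frac{d\Delta_{1,2}}{dy}=\pm\Delta_{1,2}+O(\beta m^{-3/2}|\Delta|).$$

Integrate $\Delta_1$ downwards from $y_0$ and $\Delta_2$ upwards from $-y_0$. The two initial values have equal moduli. In the norm $\sup e^{(y_0-|y|)/\varepsilon}|\Delta(iy)|$, the error operator is bounded by

$$\frac{C\beta}{\varepsilon}\int_{-y_0}^{y_0} m^{-3/2}\,dy=O(\beta\varepsilon^{-3/2}).$$

Hence

$$\Delta_1(0)=e^{-y_0/\varepsilon}\Delta_1(iy_0)\big(1+O(\beta\varepsilon^{-3/2})\big).$$

Multiplying by $\beta$ and using (B5) gives (7). ∎

## Appendix C: Omitted details of the return map

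We work in $q\ge0$. Write $z^+=a^++ib^+$, $y^+=s+a^+$ and $z-z^+(q)=\xi+i\eta$. Define

$$e=\frac{\xi^2+\eta^2}{2\beta}-\big[W(y^++\xi)-W(y^+)-W'(y^+)\xi\big]=(1+O(\beta))\frac{|z-z^+|^2}{2\beta}.$$

The reference orbit satisfies $b^+=\varepsilon p^+\partial_qa^+$ and $a^+-\beta W'(y^+)=-\varepsilon p^+\partial_qb^+$. Both quantities are $O(\beta\sigma^2)$. Subtracting its energy from (3) gives

$$p^2=(p^+)^2+2(h-e)+O(\sigma^2\sqrt{\beta e}).\tag{C1}$$

The equations of motion give

$$\xi'=\frac\beta\varepsilon\partial_\eta e-(p-p^+)\partial_qa^+,\qquad \eta'=-\frac\beta\varepsilon\partial_\xi e-(p-p^+)\partial_qb^+.$$

The terms of order $1/\varepsilon$ cancel in $e'$. Also $\partial e/\partial y^+=O(\xi^2)$ and $(y^+)'=O(\sigma|p|)$. Using (6),

$$|(\sqrt e)'|\le C\sqrt\beta\,\sigma|p-p^+|+C\beta\sigma|p|\sqrt e.\tag{C2}$$

Assume provisionally that $e\le16N$. Fix a large constant $L$, and then choose $N_0$ with $L\sqrt{N_0}\le1/4$. We distinguish three regions.

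**Inner region, $\sigma\ge L\sqrt N$.** By (C1), $|p|\asymp\sigma$ and $|p|\ge\sqrt N$. For $p>0$,

$$|p-p^+|\le CN/\sigma+C\sigma\sqrt{\beta N},\qquad d\tau\asymp|d\sigma|/\sigma^2.$$

By (C2), $\sqrt e$ changes by $O(\sqrt{\beta N})$ across this region.

**Middle region, $\sigma_1\le\sigma\le L\sqrt N$.** Here $|p|,p^+\le C\sqrt N$ and $|a|\le C\beta^{1/4}\sigma$. Thus $p'\le-c\sigma^2$. On any stay in this region,

$$\int\sigma^2d\tau\le C\sqrt N,\qquad\text{so}\qquad \int\sigma\,d\tau\le C\beta^{-1/4}.$$

By (C2), $\sqrt e$ changes by $O(\sigma_1)$.

These estimates close the provisional bound whenever $\sqrt e\le3.5\sqrt N$ at one instant. They show that

$$\sqrt e\ \text{ varies by } O(\sigma_1)\ \text{ on any interval where } p\ge0 \text{ and } \sigma\ge\sigma_1.\tag{C3}$$

The duration of such an interval is bounded in terms of $g$ and $N$. By $\mathcal R$, the same statements hold for $p\le0$ with $\bar e=e\circ\mathcal R$ in place of $e$. In particular, an orbit that moves inwards in the middle region continues monotonically to $q=0$.

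**Far region, $\sigma<\sigma_1$.** The energy alone gives $|z|\le C\sqrt{\beta N}$, and hence $|p'|\le C\sigma\sigma_1$. Thus $p^2$ changes by $O(\sigma_1^2)$ on each monotone stretch.

Call a visit to this region *fast* if $|p|>C_1\sigma_1$ at some time, where $C_1$ is a large constant. During a fast visit $p$ stays bounded away from zero, so the orbit either escapes or has come from infinity. Call every other visit *slow*. On a slow visit, however long, (C1) gives

$$\sqrt e=\sqrt h+O(\sigma_1),\qquad \sqrt{\bar e}=\sqrt h+O(\sigma_1).\tag{C4}$$

**Proof of Lemma 3.** In case (i), (C3) gives $h-e\ge\delta^2/4$, and $\delta\gg\sigma_1$. By (C1), $p$ cannot vanish and the orbit makes a fast visit to the far region. This is an open condition.

In case (ii), $e-h\ge\delta^2/4$, so (C1) cannot hold at $\sigma=\sigma_1$. The orbit turns in the middle region and returns.

For (iii), suppose first that the orbit turns in the middle region. There $|b^+|\le C\beta N$, so $\sqrt e-\sqrt{\bar e}=O(\sigma_1)$. Otherwise the orbit makes one slow visit, and (C4) compares $e$ at entry with $\bar e$ at exit. In both cases, (C3) applied to the two legs gives (iii).

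For (iv), apply $\mathcal S$ to the incoming orbit. It crosses the far region with $p^2=2h+O(\sigma_1^2)$. Hence $\bar e=O(\sigma_1^2)$ by (C1), and (C3) applies.

For (v), orbits on $W^u(\Gamma_+)$ are on a slow visit, and those on the inner branch leave the far region by Appendix A. By (C3) and (C4), they reach $q=0$ transversally, with $\sqrt{\bar e}=\sqrt h+O(\sigma_1)$. The branch is an analytic cylinder that depends analytically on $h$. So its first intersection with $q=0$ is an analytic Jordan curve with the same dependence.

To find the winding number, define the continuous function

$$\zeta=z-a^+(q)-i\,\frac{p}{\max(|p|,\sqrt N)}\,b^+(q).$$

In the inner region, $\zeta$ equals $z-z^+$ on outgoing legs and $z-\overline{z^+}$ on returning legs. Elsewhere it differs from both by $O(\beta N)$. By (C3) and (C4), it does not vanish on the cylinder between $\Gamma_+$ and $q=0$. It winds once along $\Gamma_+$, and hence once along the intersection curve. Applying $\mathcal S$ gives (v). ∎

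**Construction of $\Theta$.** For $x\in\mathcal D$, (C3) and (C4) give $|\zeta|=\sqrt{2\beta}\,(\sqrt h+O(\delta))$ throughout the excursion. Continue $\arg\zeta$ along the orbit from its initial value in $[-\pi/2,\pi]$, and let $\Theta(x)$ be its final value plus $\pi$. At the return, $Z(F(x))-Z^-=-\zeta/\sqrt{2\beta}$. So $\Theta$ is a continuous argument of this quantity.

Outside the far region, the time spent and the rate of change of $\arg\zeta$ are bounded uniformly in $x$ for fixed $g$. Inside it, $\zeta/z$ is close to $1$, $|z|\asymp\sqrt{\beta N}$, and $\varepsilon z'=-iz+O(\beta\sigma_1)$. Thus $\arg z$ decreases at a rate of at least $1/(2\varepsilon)$. It follows that $\Theta\to-\infty$ whenever the return time tends to infinity.
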